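\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TL}{\widetilde{O}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SY}{\mathcal{S}}
\newcommand{\FA}{\mathcal{A}}

\title{A Near Optimal Restoration Lemma for Directed Graphs and Vertex Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The restoration lemma of Afek, Bremler-Barr, Kaplan, Cohen and Merritt says that, in an undirected graph, a shortest path avoiding $f$ faulty edges consists of $O(f)$ original shortest paths and edges. It underlies much of the work on distances under several faults. It is false for vertex faults and for directed graphs, where one fault can force $\Omega(n)$ pieces.

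We show that the lemma can be recovered in both settings with logarithmically many subgraphs. Every weighted directed graph has $\lceil\log n\rceil$ nested induced subgraphs such that, for every $f$, every shortest path avoiding $f$ vertices and edges consists of $\TL(f^2)$ shortest paths of these subgraphs and single edges.\footnote{Edge weights are integers between $1$ and $W$, and $\TL(\cdot)$ hides factors polynomial in $\log(nW)$.} In undirected graphs the bound is $\TL(f)$. Both bounds are optimal for induced subgraphs, up to polylogarithmic factors. The number of subgraphs is optimal up to a factor $O(\log\log n)$.

We also give a randomized polynomial time algorithm that finds $O(\log^2 n)$ paths per vertex pair achieving the same bounds. It yields exact routing under any number of faults in directed networks, with fixed tables of size $\TL(n)$ and headers of size $\TL(f^2)$.
\end{abstract}

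\section{Introduction}

When some nodes or links of a network go down, its shortest paths change. A fault-tolerant algorithm tries to build the new paths out of information computed before the faults were known. How well this can be done depends on how closely the new paths resemble the old ones.

\begin{definition}[Replacement path]
A path in $G$ is an \emph{$f$-fault replacement path} if it is a shortest path in $G\setminus F$ for some set $F$ of at most $f$ vertices and edges. We always take $f\ge1$.
\end{definition}

With one fault, a replacement path can be chosen to leave the original shortest path once and rejoin it once. Dey and Gupta \cite{DG22}, following \cite{CC19,BCFS21}, used this shape to build a single source distance oracle for one edge fault in $\TL(m\sqrt n)$ time, in undirected unweighted graphs. With several faults, the main structural tool is the following theorem.

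\begin{theorem}[Restoration lemma \cite{Afek}]\label{thm:afek}
In a weighted undirected graph $G$, a shortest path avoiding $f$ edges is a concatenation of at most $f+1$ shortest paths of $G$ and $f$ edges.
\end{theorem}

The $(1+\varepsilon)$-approximate oracle of Chechik et al.\ \cite{CCFK17} relies on this lemma. So do the exact oracles of Duan and Ren \cite{DR22} and of Dey and Gupta \cite{DG24}. All three are limited to edge faults in undirected graphs.

The lemma itself has the same limitation, as has been known since \cite{Afek}. Take a long unweighted path and add a \emph{hub} adjacent to all its vertices. When the hub fails, the path becomes a replacement path, but no three consecutive edges of it form a shortest path of $G$. Splitting the hub into a directed edge gives a directed example with one edge fault. In directed graphs, the oracles of Demetrescu et al.\ \cite{DTCR08} for one fault and of Duan and Pettie \cite{DP09} for two faults do assemble their answers from $\TL(n^2)$ stored values. They use case analyses that are tied to the number of faults.

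In the example, it would suffice to also store the shortest paths of $G$ without the hub. In general, however, a vertex can be a hub for some replacement paths and lie on others, and there are $n^{\Theta(f)}$ fault sets to prepare for. So we ask: \emph{do a few fixed subgraphs contain the pieces of all replacement paths?} We prove that they do.

\begin{definition}[Pieces]
A path \emph{splits into $q$ pieces over} subgraphs $H_1,\dots,H_k$ if it is a concatenation of at most $q$ paths, each of which is a single edge or a shortest path of some $H_i$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be a weighted directed graph and let $k\ge1$. There are induced subgraphs $G_1\subseteq\dots\subseteq G_k=G$ over which, for every $f$, every $f$-fault replacement path splits into
\[
O\big(f^2k^2n^{1/k}\log n\log(nW)\big)
\]
pieces. If $G$ is undirected, the bound is $O\big(fkn^{1/k}\log n\log(nW)\big)$. For $k=\lceil\log n\rceil$ these bounds are $\TL(f^2)$ and $\TL(f)$.
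\end{theorem}

The subgraphs do not depend on $f$. For $k=\lceil\log n\rceil$ they are described by $O(\log\log n)$ bits per vertex. The next theorem shows that little can be improved. In particular, the gap between directed and undirected graphs is real.

\begin{theorem}\label{thm:lower}
The following hold for all sufficiently large $f$, all $k\ge1$ and all $r\ge2$.
\begin{enumerate}
\item There is an unweighted directed graph with $f^{O(1)}$ vertices such that, over any $f$ induced subgraphs, some $f$-fault replacement path needs $\Omega(f^2/\log f)$ pieces.
\item There is an undirected graph with $O(f)$ vertices and weights $1$ and $2$ such that, over any $f$ subgraphs, some $f$-fault replacement path needs $\Omega(f/\log f)$ pieces.
\item There is a directed graph with at most $4r^{k+1}$ vertices and weights at most $k+1$ such that, over any $k$ subgraphs, some $k$-fault replacement path needs at least $r/(k+1)$ pieces.
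\end{enumerate}
\end{theorem}

By part 3, a bound polynomial in $f$ and $\log(nW)$ requires $\Omega(\log n/\log\log n)$ subgraphs.

\subsection{Application: routing and single source distances under many faults}

Our proof of Theorem~\ref{thm:main} does not give a polynomial time algorithm. For applications, it is enough to have families of paths that can be stored like the shortest paths of a subgraph.

\begin{definition}[Consistent system]
A set of paths is a \emph{consistent system} if it is closed under taking subpaths and has at most one path from $u$ to $v$ for every ordered pair $(u,v)$.
\end{definition}

\begin{theorem}\label{thm:alg}
A randomized polynomial time algorithm computes $O(\log^2n)$ consistent systems in a weighted directed graph $G$, such that the following holds with high probability. For all $f$, all sets $F$ of at most $f$ vertices and edges, and all $s,t$ with $t$ reachable from $s$ in $G\setminus F$, some shortest path from $s$ to $t$ in $G\setminus F$ is a concatenation of $\TL(f^2)$ paths of these systems. If $G$ is undirected, $\TL(f)$ paths suffice.
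\end{theorem}

Afek et al.\ introduced Theorem~\ref{thm:afek} in order to reroute traffic without rewriting routing tables. We obtain this for directed networks and for faulty routers. We also obtain a many-fault counterpart of the single source replacement path problem: all distances from a source can be recovered in a number of rounds that does not depend on how many edges the paths have.

\begin{corollary}\label{cor:app}
After randomized polynomial time preprocessing of a weighted directed graph, each vertex stores $O(n\log^2n)$ words. With high probability, the following hold for every $f$ and every set $F$ of at most $f$ faults.
\begin{enumerate}
\item Whenever $t$ is reachable from $s$ in $G\setminus F$, there is a header of $\TL(f^2)$ words with which the unchanged tables forward a packet along a shortest path from $s$ to $t$ in $G\setminus F$.
\item Given $s$ and $F$, the vertices can compute their distances from $s$ in $G\setminus F$ in $\TL(f^2)$ rounds. In each round, every vertex announces one number to all the others. On a PRAM this takes $\TL(f^2)$ depth and $\TL(f^2n^2)$ work.
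\end{enumerate}
In undirected graphs, $f^2$ can be replaced by $f$.
\end{corollary}

We leave two questions open. We do not know whether $\TL(f)$ pieces are possible in directed graphs when the subgraphs need not be induced. We also do not know how to find the pieces for a given query in time polynomial in $f$ and $\log(nW)$.

\subsection{Related Work}

Bodwin and Parter \cite{BP21} made the restoration lemma compatible with tie-breaking. Bodwin and Wang \cite{BW} found the trade-off between the number of pieces and the number of faults that each piece avoids. Both papers treat edge faults in undirected graphs. The replacement path coverings of Weimann and Yuster \cite{WY13} (see also \cite{KP21,BCCS26}) do apply to directed graphs. They keep each replacement path in one piece, but they use roughly $L^f$ subgraphs for paths of $L$ edges.

Our proofs borrow from the theory of length-constrained expanders. The potential function in Section~\ref{sec:few} adapts the exponential potential of Haeupler, R\"acke and Ghaffari \cite{HRG22}. Haeupler, Long, Saranurak and Wang \cite{HLSW25} extended that theory to directed and vertex-capacitated graphs. Vertex hierarchies were used against vertex faults by Duan and Pettie \cite{DP20} for connectivity, and by Duan, Gu and Ren \cite{DGR21} for approximate distances. The closest work is that of Long \cite{Long26}, who obtains approximate distance oracles for undirected graphs. Our hierarchy has the same non-nested form as his, and in Section~\ref{sec:poly} we round fractional cuts by sampling, as he does. Our contribution is to show that such a hierarchy controls \emph{exact} shortest paths, even in directed graphs.

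\section{Preliminaries}

Let $G=(V,E)$ have $n\ge2$ vertices and no parallel edges. Logarithms are to base $2$. A path has no repeated vertex, while a walk may have. We write $|P|$ for the total weight of $P$, $P[u,v]$ for the subpath from $u$ to $v$, and $P+Q$ for concatenation. Subpaths are \emph{disjoint} if they share no vertex. A walk \emph{avoids} a vertex set if none of its vertices, endpoints included, is in the set.

Sections~\ref{sec:windows} and~\ref{sec:few} only use that the weights are real numbers in $[1,2W]$. The \emph{scale} of a path $J$ with at least one edge is the power of two $\rho$ with $\rho\le|J|<2\rho$. There are at most $\Lambda=\lfloor\log(2nW)\rfloor+1$ scales.

The next definition lets us treat vertex and edge faults together.

\begin{definition}[Blocker]
A set $B\subseteq V$ is a \emph{blocker} of a path $P$ if, whenever $x$ comes strictly before $y$ on $P$, every walk from $x$ to $y$ that avoids $B$ has length at least $|P[x,y]|$. The set $B$ may meet $P$.
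\end{definition}

Every $f$-fault replacement path has a blocker of size at most $f$: take the faulty vertices and one endpoint of each faulty edge.

\begin{definition}[Hierarchy]
A \emph{hierarchy} with $k$ levels is a sequence of vertex sets $X_1=V,X_2,\dots,X_k,X_{k+1}=\emptyset$, not necessarily nested. The level $\lev(v)$ of a vertex is the largest $i$ with $v\in X_i$. The level $\lev(I)$ of a path is the largest level of its vertices. We let $G_i$ be the subgraph induced by the vertices of level at most $i$.
\end{definition}

Thus $G_1\subseteq\dots\subseteq G_k=G$, and every walk in $G_i$ avoids $X_{i+1}$.

\begin{definition}[Bad path]
A \emph{shortcut} of a path $I$ is a strictly shorter walk in $G_{\lev(I)}$ with the same first and last vertex. A path is \emph{bad} if it has a shortcut.
\end{definition}

A path $I$ that is not bad is a shortest path of $G_{\lev(I)}$. If $B$ is a blocker of $P$, then every shortcut of a subpath of $P$ contains a vertex of $B$.

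\begin{definition}[Window]
Let $B$ be a blocker of $P$, and let $X,Y\subseteq V$. A subpath $J$ of $P$ with at least one edge is an \emph{$(X,Y)$-window} if some closed walk of length at most $2|J|$ avoids $Y$, contains a vertex $x\in X$ of $J$, and contains a vertex $v\in B$. We fix one such choice. We call the closed walk the \emph{loop} of $J$, $x$ its \emph{terminal}, and $v$ its \emph{hub}.
\end{definition}

\section{Overview of our approach}

A replacement path that needs many pieces has many disjoint bad subpaths. We want a hierarchy in which this never happens.

The difficulty is that a shortcut may save only a tiny fraction of the length. A fault on it then barely changes any distance, and tools for approximate distances do not detect it. However, suppose that many shortcuts pass through the same faulty vertex. We can enter that vertex along one shortcut and leave along another. This brings together vertices that are far apart on the replacement path. So many tiny savings imply one large saving. Section~\ref{sec:windows} makes this precise by turning bad subpaths into windows.

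Section~\ref{sec:few} builds the hierarchy one level at a time. Given $X_i$, we repeatedly find a path with too many windows and delete its blocker. Each deletion pulls apart many terminals that were close, and a potential function shows that this cannot happen often. The deleted vertices form a much smaller set $X_{i+1}$.

Section~\ref{sec:poly} gives the polynomial time version. We cannot search for blockers efficiently, so we compute fractional cuts and sample from them. A sample controls only polynomially many shortcuts. We therefore restrict the shortcuts to short concatenations of stored paths, and lengthen the stored paths over $O(\log n)$ rounds. Section~\ref{sec:lower} proves the quadratic lower bound.

\section{From bad subpaths to windows}\label{sec:windows}

\begin{lemma}\label{lem:windows}
Fix a hierarchy with $k$ levels and a path $P$ with blocker $B$. Suppose that $P$ has $\mu\ge1$ disjoint bad subpaths, and choose a shortcut for each. Then $P$ has a family of disjoint subpaths, each of which is an $(X_i,X_{i+1})$-window for some $i\le k$. The family has size at least $\mu$ if $G$ is undirected, and at least $\lfloor \mu/((2k+1)|B|)\rfloor$ if $G$ is directed.

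Moreover, each loop consists of a subpath of its window and at most two subwalks of the chosen shortcuts (traversed backwards in the undirected case).
\end{lemma}

We prove the two cases separately.

\subsection{$G$ is undirected}

Let $I$ be one of the bad subpaths, with shortcut $S$, and let $i=\lev(I)$. Follow $I$ and return along $S$. This closed walk lies in $G_i$ and has length less than $2|I|$. It contains a vertex of $I$ of level $i$, which is in $X_i$. It also contains a vertex of $B$, since $S$ does. So $I$ itself is an $(X_i,X_{i+1})$-window.

\subsection{$G$ is directed}

Now a single shortcut does not give a closed walk, so we combine two. Some $v\in B$ lies on at least $\mu/|B|$ of the chosen shortcuts. List the corresponding bad subpaths in their order on $P$. Divide the list into groups of $2k+1$ consecutive members, discarding the remainder. It suffices to find, for each group, a window between the start of its first member and the end of its last.

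Let the group be $I_1,\dots,I_{2k+1}$, where $I_j=P[a_j,b_j]$ has shortcut $S_j$ and level $\ell_j$. We claim that some $j$ with $2\le j\le2k$ satisfies
\[
\ell_{j-1}\le\ell_j\quad\text{and}\quad\ell_j\ge\ell_{j+1}.
\]
Otherwise, every non-decreasing step of the sequence $(\ell_j)$ is followed only by strictly increasing steps. The sequence is then a strictly decreasing sequence followed by a strictly increasing one. Each has at most $k$ terms, which is a contradiction.

Fix such a $j$. Let $Q=P[b_{j-1},a_{j+1}]$ and $i=\lev(Q)$. Since $Q$ contains $I_j$, we have $i\ge\ell_j\ge\max(\ell_{j-1},\ell_{j+1})$. Hence $S_{j-1}$, $Q$ and $S_{j+1}$ all lie in $G_i$. Follow $S_{j-1}$ from $v$ to $b_{j-1}$, then $Q$, and then $S_{j+1}$ from $a_{j+1}$ to $v$. This is a closed walk in $G_i$ of length at most
\[
|I_{j-1}|+|Q|+|I_{j+1}|=|P[a_{j-1},b_{j+1}]|.
\]
It contains $v$ and a vertex of $Q$ of level $i$. So $P[a_{j-1},b_{j+1}]$ is an $(X_i,X_{i+1})$-window. This proves Lemma~\ref{lem:windows}. \qed

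\medskip
We will use the lemma as follows. Suppose that $|B|\le f$, and that for each $i$ the family contains at most $\lambda f$ many $(X_i,X_{i+1})$-windows. Then
\begin{equation}\label{eq:mu}
\mu\le k\lambda f\quad\text{(undirected)},\qquad
\mu\le(2k+1)\,f\,(k\lambda f+1)\quad\text{(directed)}.
\end{equation}

\section{A hierarchy with few windows}\label{sec:few}

\subsection{Finding the next level}

\begin{lemma}\label{lem:key}
Let $X\subseteq V$ and $b\ge1$. Put $\sigma=16\lceil\log(4n)\rceil$ and $\lambda=4b(\sigma+1)\Lambda$. There is a set $Y\subseteq V$ with $|Y|\le|X|/(4b)$ such that every path $P$, with any blocker $B$, has at most $\lambda|B|$ disjoint $(X,Y)$-windows.
\end{lemma}

\begin{proof}
Start with $Y=\emptyset$. While some $P$ and $B$ violate the conclusion, replace $Y$ by $Y\cup B$. In each such step $B$ is nonempty, because a window has a hub.

Let $r_Y(x,y)$ be the distance from $x$ to $y$ plus the distance from $y$ to $x$, after all edges incident to $Y$ are deleted. This function is symmetric and satisfies the triangle inequality. It may be infinite, and $r_Y(x,x)=0$ for all $x$. For each scale $\rho$ define
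\[
\Phi_{Y,\rho}(x)=\sum_{y\in V}2^{-r_Y(x,y)/(8\rho)},
\qquad\text{and let}\qquad
\Psi(Y)=\sum_\rho\sum_{x\in X}\log_{5/4}\Phi_{Y,\rho}(x).
\]
Each $\Phi_{Y,\rho}(x)$ lies in $[1,n]$ and does not increase when $Y$ grows. Since $\log_{5/4}n\le\sigma/4$, we have $0\le\Psi(Y)\le\Lambda|X|\sigma/4$. We show that a step with blocker $B$ lowers $\Psi$ by at least $\lambda|B|/4$. It follows that the process stops, and that $|Y|\le\Lambda|X|\sigma/\lambda\le|X|/(4b)$.

Consider one step, and put $Y'=Y\cup B$. There are more than $\lambda|B|$ disjoint windows. Group them by hub and scale, which gives at most $\Lambda|B|$ groups. In a group of $N\ge2\sigma+2$ windows, listed along $P$, pair the $j$-th terminal with the $(j+\lfloor N/2\rfloor)$-th for each $j\le\lfloor N/2\rfloor$. Form no pairs in smaller groups. A group of $N$ windows thus gives at least $N/2-\sigma-1$ pairs. The total number of pairs is at least
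\[
\lambda|B|/2-(\sigma+1)\Lambda|B|\ \ge\ \lambda|B|/4 .
\]
No terminal is in two pairs, since the windows are disjoint.

Let $x,x'$ be a pair from a group with hub $v$ and scale $\rho$. Their loops avoid $Y$, pass through $v$, and have length less than $4\rho$. So
\begin{equation}\label{eq:near}
r_Y(x,x')\le8\rho .
\end{equation}
At least $\sigma$ windows of scale $\rho$ lie between $x$ and $x'$ on $P$, and $B$ is a blocker. So
\begin{equation}\label{eq:far}
r_{Y'}(x,x')\ge\sigma\rho .
\end{equation}
By symmetry, assume $\Phi_{Y',\rho}(x')\ge\Phi_{Y',\rho}(x)$. Let $\alpha_y$ and $\alpha'_y$ be the terms for $y$ in $\Phi_{Y',\rho}(x)$ and $\Phi_{Y',\rho}(x')$. By \eqref{eq:near} and the triangle inequality, the term for $y$ in $\Phi_{Y,\rho}(x)$ is at least $\max(\alpha_y,\alpha'_y/2)$. By \eqref{eq:far}, one of $r_{Y'}(x,y)$ and $r_{Y'}(x',y)$ is at least $\sigma\rho/2$. Hence $\min(\alpha_y,\alpha'_y/2)\le2^{-\sigma/16}\le1/(4n)$. Therefore
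\[
\Phi_{Y,\rho}(x)\ \ge\ \sum_{y\in V}\Big(\alpha_y+\frac{\alpha'_y}2-\frac1{4n}\Big)
\ \ge\ \frac32\,\Phi_{Y',\rho}(x)-\frac14
\ \ge\ \frac54\,\Phi_{Y',\rho}(x).
\]
So each pair lowers a different term of $\Psi$ by at least $1$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $b=n^{1/k}$ and $X_1=V$. For $i=1,\dots,k$, let $X_{i+1}$ be the set that Lemma~\ref{lem:key} gives for $X_i$. Then $|X_{k+1}|\le n/(4b)^k<1$, so this is a hierarchy.

Let $P$ be an $f$-fault replacement path. Remove from $P$ its shortest bad prefix and the edge after it, if there is one. Repeat until the remaining path is not bad. Suppose that $\mu$ bad prefixes are removed. They are disjoint. Each of them consists of a path that is not bad, followed by one edge. So $P$ splits into $3\mu+1$ pieces over $G_1,\dots,G_k$.

By Lemmas~\ref{lem:windows} and~\ref{lem:key}, the bounds \eqref{eq:mu} hold with $\lambda=O(n^{1/k}\log n\log(nW))$. This proves the theorem. \qed

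\section{Finding and storing the paths efficiently}\label{sec:poly}

Add $2^{-j}$ to the weight of the $j$-th edge, for $j=1,\dots,|E|$. The length of any path grows by less than $1$. So, in every subgraph, a shortest path for the new weights is also shortest for the original integer weights. Distinct paths with the same endpoints now have distinct lengths. We use the new weights throughout the construction. They have polynomially many bits.

\subsection{Finding the next level in polynomial time}

Let $\FA$ be a family of vertex sets. An \emph{$\FA$-window} is a window whose loop has, as its vertex set, the union of a subpath of the window and at most two members of $\FA$.

\begin{lemma}\label{lem:keyalg}
Let $X\subseteq V$ and $|\FA|\le n^{O(1)}$. In expected polynomial time we can compute a set $Y$ with $|Y|\le|X|/2$ such that, for some $\lambda=\TL(1)$, the following holds with high probability. For every $f$, every $f$-fault replacement path, with any blocker of size at most $f$, has at most $\lambda f$ disjoint $(X,Y)$-windows that are $\FA$-windows.
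\end{lemma}

\begin{proof}
If $X$ is empty, take $Y=\emptyset$. Otherwise let $C$ be a large integer constant, and put
\[
\gamma=2\lceil\log n\rceil,\qquad \eta=\frac1{228\,C\Lambda\lceil\log n\rceil}.
\]

\medskip\noindent\emph{Costs.}
For each scale $\rho$ we run the greedy spanner algorithm \cite{ADDJS93} with multiplicative cost updates, in the style of \cite{GK07}. We maintain an unweighted undirected graph $H_\rho$ on $X$, initially without edges. We also maintain a cost $c_\rho(u)$ for each $u\in V$, initially $\eta/n$. The cost of a path or vertex set is the sum of the costs of its vertices. A path $R$ of $G$ is \emph{cheap} if
\[
|R|/\rho+c_\rho(R)\le14 .
\]
One shortest path computation decides whether there is a cheap path between two vertices. Repeat the following while possible.
\begin{enumerate}
\item Find $x,x'\in X$ at distance more than $\gamma$ in $H_\rho$ that are joined by cheap paths in both directions.
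\item Add the edge $xx'$ to $H_\rho$, and record these two paths with it.
\item Multiply $c_\rho(u)$ by $1+\eta$ for each vertex $u$ in the union of the two paths.
\end{enumerate}

The graph $H_\rho$ always has girth greater than $\gamma$. It follows that it has fewer than $2|X|$ edges. Otherwise it would have a subgraph of minimum degree at least $3$, in which a ball of radius $\gamma/2$ would have more than $n$ vertices. Each iteration raises the total cost by at most $28\eta$. So at the end $c_\rho(V)\le57\eta|X|$.

A vertex on a cheap path has cost at most $14$. Hence each vertex lies on the recorded paths of at most
\[
\kappa=1+\log_{1+\eta}(14n/\eta)=\TL(1)
\]
edges of $H_\rho$. From now on, $c_\rho$ denotes the final costs, and $c=\sum_\rho c_\rho$.

\medskip\noindent\emph{Sampling.}
Put each vertex $u$ in $Y$ independently with probability $\min(1,C\lceil\log n\rceil c(u))$. The expected size of $Y$ is at most $|X|/4$. Repeat the sampling until $|Y|\le|X|/2$. This conditions on an event of probability at least $1/2$, so it at most doubles the failure probabilities below.

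Call a vertex set \emph{heavy} if its cost under $c$ exceeds $1$. A heavy set avoids $Y$ with probability at most $n^{-C}$. We claim that with high probability:
\begin{enumerate}
\item[(a)] no heavy member of $\FA$ avoids $Y$;
\item[(b)] for every $f$, no $f$-fault replacement path has $f$ disjoint heavy subpaths that all avoid $Y$.
\end{enumerate}
Claim (a) follows from a union bound. For (b), shortest paths are unique, so there are at most $n^2\cdot n^{3f}$ replacement paths with $f$ faults. On each there are at most $n^{2f}$ choices of $f$ subpaths. Disjoint subpaths avoid $Y$ independently. So (b) fails with probability at most $\sum_{f\ge1}n^{(7-C)f}$.

\medskip\noindent\emph{Counting windows.}
Assume (a) and (b). Fix an $f$-fault replacement path $P$, a blocker $B$ with $|B|\le f$, and a family of windows as in the statement. Every loop avoids $Y$. So, after discarding fewer than $f$ windows, the vertex set of each loop is a union of at most three sets that are not heavy. It therefore has cost at most $3$.

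Fix a scale $\rho$ and consider only the remaining windows of this scale. For each hub $v$ that occurs, choose the terminal $x_v$ of one window with that hub. Let $x$ be the terminal of another window with hub $v$. The two loops meet at $v$. Their union contains paths from $x$ to $x_v$ and back, each of length at most $8\rho$ and cost at most $6$. These paths are cheap. Since the algorithm has stopped, $H_\rho$ has a path of at most $\gamma$ edges from $x$ to $x_v$.

Call an edge of $H_\rho$ \emph{dead} if one of its recorded paths meets $B$. At most $\kappa f$ edges are dead. Follow the path in $H_\rho$ from $x$, and stop at $x_v$ or just before the first dead edge. Call the vertex reached the \emph{anchor} of $x$. The anchor of $x_v$ is $x_v$ itself. There are at most $(2\kappa+1)f$ anchors.

Suppose that $x$ comes before $x'$ on $P$ and that they have the same anchor. They are joined in $H_\rho$ by at most $2\gamma$ edges, none of them dead. The recorded paths give a walk from $x$ to $x'$ that avoids $B$ and has length at most $28\gamma\rho$. Since $B$ is a blocker, $|P[x,x']|\le28\gamma\rho$. So at most $28\gamma$ windows of scale $\rho$ lie between them, and each anchor belongs to at most $28\gamma+2$ terminals.

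Summing over the scales, the family has at most $f+\Lambda(2\kappa+1)(28\gamma+2)f=\TL(f)$ windows.
\end{proof}

\subsection{Merging consecutive pieces}

We maintain a set $\PP$ of \emph{base paths}, which is a union of consistent systems. Initially it is the single system of all vertices and edges. It will always have $O(n^2\log^2n)$ members. A \emph{$q$-walk} is a concatenation of at most $q$ base paths. Since $\PP$ is closed under subpaths, a subwalk of a $q$-walk is a $q$-walk. One \emph{round} has three steps.
\begin{enumerate}
\item Let $\FA$ be the family of vertex sets of $6$-walks. Starting from $X_1=V$, apply Lemma~\ref{lem:keyalg} repeatedly, with fresh random bits. This gives a hierarchy with $k=\lfloor\log n\rfloor+1$ levels.
\item For each $i\le k$, select every path in $G_i$ that is a $2$-walk and is no longer than any $6$-walk in $G_i$ with the same endpoints. Let $\SY_i$ consist of the selected paths and their subpaths.
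\item Add $\SY_1,\dots,\SY_k$ to $\PP$.
\end{enumerate}

\begin{lemma}
Each $\SY_i$ is a consistent system.
\end{lemma}
\begin{proof}
Otherwise, two selected paths $Q$ and $Q'$ have different subpaths from some $x$ to some $y$. These subpaths have different lengths, say $|Q'[x,y]|<|Q[x,y]|$. Replace $Q[x,y]$ by $Q'[x,y]$ in $Q$. The result is a concatenation of three $2$-walks in $G_i$, and it is shorter than $Q$. This contradicts the selection of $Q$.
\end{proof}

\begin{lemma}\label{lem:round}
With high probability, a round has the following effect for every $f$. Any $f$-fault replacement path that was a concatenation of $q$ base paths becomes a concatenation of at most $2q/3+\mu_f+1$ base paths. Here $\mu_f=\TL(f^2)$, and $\mu_f=\TL(f)$ if $G$ is undirected.
\end{lemma}
\begin{proof}
Write the path as $P_1+\dots+P_q$, where each $P_j$ is a base path with at least one edge. The paths $I_j=P_{3j-2}+P_{3j-1}$, for $j\le\lfloor q/3\rfloor$, are disjoint $2$-walks. Each $I_j$ is either selected for $\SY_{\lev(I_j)}$ or has a shortcut that is a $6$-walk.

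Apply Lemma~\ref{lem:windows} to the paths of the second kind, with these shortcuts. By its last sentence, the resulting windows are $\FA$-windows. So Lemma~\ref{lem:keyalg} and \eqref{eq:mu} bound the number of these paths by some $\mu_f$ as stated. Every other $I_j$ becomes one base path. This leaves at most $q-\lfloor q/3\rfloor+\mu_f$ base paths.
\end{proof}

\subsection{Construction time, size and applications}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Run $\lceil\log_{3/2}n\rceil$ rounds. This creates $O(\log^2n)$ consistent systems. Initially, every path is a concatenation of fewer than $n$ base paths. By Lemma~\ref{lem:round}, at the end every $f$-fault replacement path for the perturbed weights is a concatenation of at most $3\mu_f+4$ base paths.

Step 1 takes expected polynomial time, and we may abort after $O(\log n)$ unsuccessful samples. For Step 2, form the matrix whose $(u,v)$ entry is the length of the shortest base path from $u$ to $v$ inside $G_i$. Its second and sixth min-plus powers give the shortest $2$-walks and $6$-walks. A shortest $2$-walk is a path, because cutting out a cycle would leave a shorter $2$-walk. So each round takes polynomial time.
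\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:app}]
For every system and every destination, a vertex stores the first edge of its path to that destination, if there is one. A header lists the last vertex and the system of each base path in the concatenation. Every suffix of a path in a system belongs to the same system. Hence the packet follows exactly these base paths. This proves part 1.

For part 2, the paths of one system that end at $v$ form a tree. The vertex $v$ stores these trees, with the original weights. Given $F$, it finds which of these paths avoid $F$. Now run the Bellman--Ford algorithm from $s$, treating every surviving base path as one edge. In each round, every vertex announces its estimate and then relaxes the surviving base paths that end at it. Every finite estimate is the length of a walk in $G\setminus F$. By Theorem~\ref{thm:alg}, all estimates are exact after $\TL(f^2)$ rounds. On a PRAM, each round takes $\TL(1)$ depth and $\TL(n^2)$ work. So does marking the trees by pointer jumping.
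\end{proof}

\section{Directed graphs need quadratically many pieces}\label{sec:lower}

We prove part 1 of Theorem~\ref{thm:lower}. Parts 2 and 3 are proved in Appendix~\ref{app:lower}.

The replacement path will cross a grid about $f/\log f$ times. On every crossing it will have shortcuts through the same $\lfloor f/2\rfloor$ faulty hubs. Hubs of one path are ordinary vertices of others, so an induced subgraph cannot delete only the hubs. To keep different paths from interfering, we use directions in convex position, as in Hesse's construction \cite{Hesse03}.

\subsection{The graph}

For a large constant $c$, put
\[
g=\lfloor f/2\rfloor,\quad q=\Big\lfloor\frac f{c\log f}\Big\rfloor,\quad L=4f+1,\quad T=gL,\quad D=qL^3,\quad M=TD^2+1 .
\]
The \emph{grid} has a vertex $(t,z,j)$ for every time $t\in\{0,\dots,T\}$, position $z\in\mathbb Z_M^2$ and index $j\in\{1,\dots,q\}$. For a \emph{direction} $\theta\in\{1,\dots,D\}$, let $u_\theta=(\theta,\theta^2)$. A \emph{cell} is a triple $(i,z,\theta)$ with $0\le i<g$.

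Independently for each cell, choose $\tau^*\in\{1,\dots,L-1\}$ and permutations $\pi_1,\dots,\pi_{L-1}$ of $\{1,\dots,q\}$, all uniformly and independently. Let $\pi_0$ and $\pi_L$ be the identity. For each $j<q$, add the directed path through the vertices
\[
\big(iL+\tau,\ z+\tau u_\theta,\ \pi_\tau(j)\big),\qquad\tau=0,\dots,L .
\]
Call it \emph{track $j$} of the cell. The \emph{hub} of the cell is $(iL+\tau^*,\,z+\tau^*u_\theta,\,\pi_{\tau^*}(q))$. It lies on no track of this cell. Add an edge from the first vertex of each track to the hub, and from the hub to the last vertex of each track. Every edge of the cell advances time by some $\Delta>0$ and position by $\Delta u_\theta$.

Finally, add vertices $y_0,\dots,y_{q-1}$. For $1\le j<q$, add a binary out-tree with root $y_{j-1}$ whose leaves are the $M^2$ vertices $(0,z,j)$. Also add a binary in-tree with root $y_j$ whose leaves are the vertices $(T,z,j)$. These trees have depth at most $\lceil2\log M\rceil$, and their other vertices are new. All edges have weight $1$. The graph has $f^{O(1)}$ vertices.

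\subsection{The replacement paths}

For a position $z$ and a direction $\theta$, the \emph{line} $(z,\theta)$ consists of the $g$ cells $(i,z+iLu_\theta,\theta)$. The lines partition the cells. We associate the following faults with a line:
\begin{itemize}
\item the $g$ hubs of its cells;
\item in each out-tree, the edges that branch off the path from the root to the leaf at position $z$;
\item in each in-tree, the edges that join the path from the leaf at position $z+Tu_\theta$ to the root.
\end{itemize}
There are at most $g+2q\lceil2\log M\rceil\le f$ faults, since $\log M=O(\log f)$ and $c$ is large.

\begin{lemma}\label{lem:unique}
After these faults there is exactly one path from $y_0$ to $y_{q-1}$. It contains all $g(q-1)$ tracks of the line.
\end{lemma}
\begin{proof}
Consider a surviving path from $y_{j-1}$ to the next root that it visits. It enters the grid at $(0,z,j)$ and leaves at time $T$ and position $z+Tu_\theta$. Let each of its grid edges $e$ have duration $\Delta_e$ and direction $\theta_e$. Then
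\[
\sum_e\Delta_e=T,\qquad\sum_e\Delta_e\theta_e=T\theta,\qquad\sum_e\Delta_e\theta_e^2=T\theta^2 .
\]
The last two equations hold modulo $M$, and hence over the integers, because both sides lie in $[0,M)$. It follows that $\sum_e\Delta_e(\theta_e-\theta)^2=0$. So the path uses only edges of the cells of the line. Their hubs are faulty. The path therefore follows track $j$ in each of these cells and ends at $y_j$. Conversely, this route survives the faults.
\end{proof}

\subsection{Counting the pieces}

An induced subgraph $H$ \emph{serves} a track if it contains all vertices of the track but not the hub of its cell. A track has $L>2$ edges, and the route through the hub has two. So a track can be part of a shortest path of $H$ only if $H$ serves it.

\begin{lemma}\label{lem:serve}
With positive probability, every induced subgraph serves at most a $1/(2f)$ fraction of all tracks.
\end{lemma}
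\begin{proof}
Fix the set of grid vertices missing from $H$, a cell $(i,z,\theta)$, and an index $j<q$. Let $p_\tau$ be the fraction of missing vertices among the $q$ vertices at time $iL+\tau$ and position $z+\tau u_\theta$. The permutations are independent, so track $j$ is served with probability at most
\[
\frac1{L-1}\sum_{\tau=1}^{L-1}p_\tau\prod_{\substack{1\le\tau'<L\\ \tau'\ne\tau}}(1-p_{\tau'})\ \le\ \frac1{L-1}=\frac1{4f}.
\]
The inequality holds because the sum is the probability that exactly one of $L-1$ independent events occurs.

The fractions of served tracks in the $gM^2D$ cells are independent random variables in $[0,1]$. By Hoeffding's inequality, their average exceeds $1/(2f)$ with probability at most
\[
\exp\big(-2gM^2D/(L-1)^2\big)\le\exp(-2gLM^2q).
\]
The grid has $(T+1)M^2q\le2gLM^2q$ vertices. A union bound over its subsets completes the proof.
\end{proof}

Fix a graph as in Lemma~\ref{lem:serve}, and any $f$ induced subgraphs. At least half of all tracks are served by none of them. So some line has at least $g(q-1)/2$ such tracks. Split its replacement path, given by Lemma~\ref{lem:unique}, into pieces. No unserved track lies inside one piece, so each has an endpoint of a piece in its interior. These interiors are disjoint. Hence there are at least $g(q-1)/2=\Omega(f^2/\log f)$ pieces. \qed

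\appendix

\section{Proof of parts 2 and 3 of Theorem~\ref{thm:lower}}\label{app:lower}

\paragraph{Part 2.}
Take vertices $w_0,\dots,w_f$. Join each $w_{i-1}$ to $w_i$ by two routes of two edges each, of lengths $2$ and $3$. Independently for each $i$, fail the middle vertex of the shorter route with probability $1/2$. The replacement path from $w_0$ to $w_f$ then takes a uniformly random route at each step.

In a fixed subgraph, at most one of the two routes of a step is a shortest path. Let $h=\lceil2\log f\rceil+1$. There are $f$ subgraphs and at most $f$ starting steps. So the probability that some $h$ consecutive routes of the path form a shortest path of one of the subgraphs is at most $f^22^{-h}\le1/2$. For some fault set, therefore, no piece contains $h$ whole routes. This path needs $\Omega(f/\log f)$ pieces. \qed

\paragraph{Part 3.}
For each $p\in\{1,\dots,r\}^{k+1}$, take two vertices $a_p$ and $b_p$. For each string $u$ over $\{1,\dots,r\}$ of length $j$, where $1\le j\le k+1$, take a hub $h_u$. Add edges $a_p\to h_u$ and $h_u\to b_p$ of weight $j$ whenever $u$ is a prefix of $p$. Add an edge $b_p\to a_{p'}$ of weight $1$ whenever $p'$ is obtained by increasing one coordinate of $p$ by $1$. The graph has at most $4r^{k+1}$ vertices.

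A \emph{$j$-line} is a set of $r$ strings $p$ that agree outside coordinate $j$. Its path $P$ visits $a_p,h_{p_1\dots p_j},b_p$ for $p_j=1,\dots,r$ in order, and has length $2jr+r-1$. Let $w=p_1\dots p_{j-1}$. Fail the $j-1\le k$ hubs of the nonempty prefixes of $w$. We claim that $P$ is now a shortest path.

Consider any surviving walk with the same endpoints. Suppose that it increases one of the first $j-1$ coordinates. The first time it does so, the prefix of length $j-1$ of its current string becomes lexicographically larger than $w$. Later increases keep it larger. So do the surviving hubs, since a hub that could change the first coordinate differing from $w$ belongs to a prefix of $w$. The walk could then never reach its destination.

Hence the walk keeps the prefix $w$ and uses only hubs of strings of length at least $j$. These hubs do not change coordinate $j$. So the walk takes at least $r-1$ edges of the form $b_p\to a_{p'}$ and passes through hubs at least $r$ times. Its length is at least $2jr+r-1$, which proves the claim.

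Now fix $k$ subgraphs. For each $p$, the $k+1$ two-edge routes from $a_p$ to $b_p$ have distinct lengths. Each subgraph has at most one of them as a shortest path. So some route, say the one through $h_{p_1\dots p_{j(p)}}$, is a shortest path in none of the subgraphs. Some value $j$ equals $j(p)$ for at least $r^{k+1}/(k+1)$ strings $p$. One of the $r^k$ many $j$-lines contains at least $r/(k+1)$ of these strings. In any splitting of its path, the hub of each of them is an endpoint of a piece. \qed

\end{document}
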